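# Satellites of the Broucke–Hadjidemetriou–Hénon family for all masses and all topological exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A satellite of the Broucke–Hadjidemetriou–Hénon (BHH) family is a relative periodic three-body orbit with free group word $a^k$, $k>1$. Li and Liao computed 179,253 satellites with unequal masses and observed that their angular momentum $L$ and rescaled period $T/k$ do not follow the curve of the BHH orbits. We prove that for any three positive masses and any $k\ge2$ there are infinitely many one-parameter families of satellites with word $a^k$. For all masses and all large $k$ there are spectrally stable satellites. For almost all masses and all large $k$ there are satellites with four simple multipliers on the unit circle. We also derive the relation between $L$ and $T/k$ for the stable satellites at large $L$. They are displaced from the BHH curve by the difference of two angular momentum deficits, and this displacement occurs for equal masses too.

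## I. Introduction

Periodic orbits have guided the study of the three-body problem since Poincaré [1]. The solutions of Euler and Lagrange were followed by the BHH family [2–4], the figure-eight [5], and the orbits of Šuvakov and Dmitrašinović [6]. A recent equal-mass catalogue contains more than a million numerical orbits [7]. Computer-assisted proofs now establish stability for 154 spatial orbits, and for 48 of them on explicit ranges of masses [8].

In Montgomery's classification [9], a BHH orbit has the word $a$ and its satellites have the words $a^k$. Davoust and Broucke [10] found one with $k=3$. Janković and Dmitrašinović [11] presented 57 equal-mass satellites with $3\le k\le58$, which lie approximately on the BHH curve in the $(T/k,L)$ plane at fixed energy. They asked what the discrepancy depends on, whether the existence of satellites can be proved, and how many there are. Li and Liao [12] continued these orbits numerically to unequal masses. They obtained 179,253 satellites, classified 48,761 as linearly stable, and saw the common curve break down.

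Several rigorous results are related to these questions. The BHH orbits with a distant third body are classical [13], and retrograde orbits for a wide range of masses were found variationally by Chen [14]. Moeckel and Montgomery [15] realised every word, but for nearly equal masses and small angular momentum. The closest work is that of Féjoz [16], who built regularised secular normal forms and obtained from them generalised periodic orbits of the second kind and quasi-periodic almost-collision motions. The mere existence of some satellites with large exponent is in the spirit of that work, and we do not claim it as new.

In this paper we obtain every prescribed exponent for all masses, prove stability for large exponents, and derive the relation between $L$ and $T/k$. To our knowledge these results are new. Section II reduces the problem to a finite-dimensional equation, Section III states and proves the theorems, and Section IV discusses their scope. No numerical computation is used.

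## II. The initial configuration and perturbation method

Set the gravitational constant to 1 and identify the plane with $\mathbb C$. Bodies 2 and 3 form a binary with separation $x=r_2-r_3$, and $y$ is the position of body 1 relative to their centre of mass.

The period $T$ is the *least* time after which positions and velocities return up to a rotation. Our orbits have $|x|\ll|y|$, so the word of a collision-free orbit is $a^k$, where $k$ is the clockwise winding number of $x/y$ during $T$. A repeated BHH orbit therefore does not count as a satellite.

An orbit is *symmetric* if it passes through the initial configuration used in [12], with collinear bodies and velocities perpendicular to their line. Its *multipliers* are the four eigenvalues of the return map modulo rotations, at fixed energy $E$ and angular momentum $L$. It is *spectrally stable* if they lie on the unit circle. It is *elliptic* if they are also simple, which implies linear stability.

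Put $M=m_1+m_2+m_3$ and
$$\mu=\frac{m_2m_3}{m_2+m_3},\quad \mu'=\frac{m_1(m_2+m_3)}{M},\quad \ell=m_2m_3\sqrt\mu,\quad \ell'=m_1(m_2+m_3)\sqrt{\mu'}.$$
In terms of the Delaunay actions $\Lambda_{\rm in},\Lambda_{\rm out}$, the two Kepler energies are $-\ell^2/2\Lambda_{\rm in}^2$ and $-\ell'^2/2\Lambda_{\rm out}^2$. The mean motions are $n_{\rm in}=\ell^2/\Lambda_{\rm in}^3$ and $n_{\rm out}=\ell'^2/\Lambda_{\rm out}^3$. The angular momentum deficit of an ellipse is $\Gamma=\Lambda(1-\sqrt{1-e^2})$.

### The reduced Hamiltonian

Choose units with $m_2+m_3=1$, put $\sigma=m_2$ and $\gamma=m_1/M$, and divide the Hamiltonian and all actions by $\mu$. Let $p$ be conjugate to $x$ and $G=\operatorname{Im}(\bar xp)$.

Describe the outer ellipse by its action $\Lambda$, its mean longitude, and $\zeta=\sqrt{\Gamma_{\rm out}}\,e^{i\mathfrak m}$, where $\mathfrak m$ is its mean anomaly. In the frame turning with the mean longitude, conservation of angular momentum gives
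$$\Lambda=\kappa^{-1}+s,\qquad s=|\zeta|^2-G,\qquad \kappa=\mu/L .$$
Let $1/\alpha$ and $\varepsilon$ be the outer semi-major axis and mean motion at $s=0$. Then
$$\alpha=(1-\gamma)^{1/3}\varepsilon^{2/3},\qquad \kappa=\varrho\,\varepsilon^{1/3},\qquad \varrho=\sigma(1-\sigma)(1-\gamma)^{2/3}/\gamma .$$
The Hamiltonian is $\frac12|p|^2-|x|^{-1}-\varepsilon/2\kappa+h(s)+U$, where
$$h(s)=\frac{\varepsilon}{2\kappa}\big[1-(1+\kappa s)^{-2}\big],\qquad
U=-\gamma\varepsilon^2\sum_{n\ge2}\sigma_n\alpha^{n-2}\frac{|x|^n}{|Y|^{n+1}}P_n(\cos\angle(x,Y)).\tag{1}$$
Here $\sigma_n=(1-\sigma)^{n-1}-(-\sigma)^{n-1}$. The scaled position $Y=\alpha y$ is analytic in $\kappa s$ and $\sqrt\kappa\,\zeta$, and equals 1 when both vanish.

We work on the energy level $-\frac12-\varepsilon/2\kappa$. Rescaling an orbit to $E=-1/2$ multiplies these actions by $\ell\sqrt{1+\varepsilon/\kappa}$. Its angular momentum becomes $\ell\kappa^{-1}\sqrt{1+\varepsilon/\kappa}$, which increases to infinity as $\varepsilon\to0$.

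Unless the masses are said to be fixed, we treat $(\sigma,\gamma,\varrho)\in[0,1]^2\times[0,\varrho_0]$ as independent parameters, and estimates are uniform in them. The Hamiltonians and transformations below are analytic in the phase variables and in $\varepsilon,\alpha,\sqrt\kappa,\gamma,\sigma$. Their estimates hold on complex neighbourhoods and may be differentiated.

We regularise as in [16]. With $x=u^2$ and $p=v/2\bar u$, multiplying the energy relation by $|x|$ gives
$$\tfrac18|v|^2+\tfrac12(1+2h)|u|^2-1+|x|U=0 .$$
The functions $s$ and $\operatorname{Re}(\bar uv)$ commute. The time-one map of $-\frac14\log(1+2h(s))\operatorname{Re}(\bar uv)$ preserves $G$ and $|\zeta|$, and multiplies $x$ by a factor $1+O(\varepsilon)$. It turns the relation into
$$\sqrt{1+2h(s)}\,J=1-|x|U,\qquad J=\tfrac18|v|^2+\tfrac12|u|^2.\tag{2}$$

Put $A_\pm=(u\mp iv/2)/2$, and define $\psi,w$ by $A_-=|A_-|e^{-i\psi/2}$ and $w=\sqrt2A_+e^{-i\psi/2}$. Up to an exact form, the Liouville form is $J\,d\psi+|w|^2d\arg w+|\zeta|^2d\arg\zeta$. Moreover,
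$$G=|w|^2-J,\qquad u^2=|A_-|^2e^{-i\psi}(1+z)^2,\qquad z=\frac{we^{i\psi}}{\sqrt{2J-|w|^2}}.\tag{3}$$
So $w=0$ is a retrograde circle, $|w|^2=J$ is a rectilinear ellipse, and $|z|>1$ exactly when $G>0$. We use the domain $|w|^2\le3/2$, $|\zeta|\le C$, with $C$ arbitrary but fixed.

Solve (2) for $J$ and take $\psi$ as time. The variable $X=(w,\zeta)$ then follows the $2\pi$-periodic Hamiltonian
$$K=-J=K_0(q)+\gamma\varepsilon^2W(\psi,X),\qquad q=|\zeta|^2-|w|^2,$$
with $\gamma\varepsilon^2W=|x|U(1+O(\varepsilon))$. It is invariant under the reversal $(\psi,X)\mapsto(-\psi,\bar X)$. The function $J_0=-K_0$ solves $-1/2J_0^2+h(q+J_0)=-1/2$. Hence
$$K_0'(q)=\frac{n_{\rm out}}{n_{\rm in}+n_{\rm out}}=\varepsilon\big[1-3\kappa(q+1)+O(\kappa^2+\varepsilon)\big].\tag{4}$$
The flow of $q$ is $S_t(w,\zeta)=(e^{-it}w,e^{it}\zeta)$.

**Lemma 1.** *For small $\varepsilon$ there is a $2\pi$-periodic canonical change $X=\Psi_\psi(\hat X)=\hat X+O(\gamma\varepsilon)$, commuting with the reversal, which transforms $K$ into*
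$$K_0(q)+\gamma\varepsilon^2Z(\hat X)+\gamma\varepsilon^{10}R(\psi,\hat X).$$
*Here $R$ is bounded and $Z$ is $S_t$-invariant. We have $Z=Z_0+O(\alpha+\varepsilon)$, where*
$$Z_0=-\frac{5-3G^2}{8(1+\kappa s)^3(1-\kappa G)^3},\qquad G=|\hat w|^2-1,\quad s=|\hat\zeta|^2-G.$$
*For fixed masses and $|\hat w|\to1$, the following holds in $C^1$ with respect to the angles:*
$$|w|^2=|\hat w|^2-\tfrac{15}8\gamma\varepsilon\cos(2\arg\hat w)+o(\varepsilon).\tag{5}$$

*Proof.* A term of order $\gamma\varepsilon^j$, $j\ge2$, with zero mean in $\psi$ is removed by using its zero-mean primitive as a generator. The new terms are $O(\gamma\varepsilon^{j+1})$, since $K$ is a constant plus $O(\varepsilon)$. Repeat this up to order ten.

Next, an autonomous term of order $\gamma\varepsilon^j$ with zero mean along $S_t$ is removed by its zero-mean primitive along $S_t$, divided by $K_0'$. This generator is $O(\gamma\varepsilon^{j-1})$, and the new terms are again $O(\gamma\varepsilon^{j+1})$. Repeat this as well. All generators are odd under the reversal, so their flows commute with it.

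Up to $O(\varepsilon)$, $Z$ is the average of $U/\gamma\varepsilon^2$ over both mean anomalies, because $|x|\,d\psi$ is the element of inner mean anomaly at $\varepsilon=0$. Let $e^2=1-G^2$, and let $\phi$ be the angle between $Y$ and the inner apsidal line. The inner average of $|x|^2P_2$ is $(2+3e^2+15e^2\cos2\phi)/8$. Averaging its product with $|Y|^{-3}$ over the outer ellipse gives $-Z_0$.

Finally, $Y=1+O(\sqrt\kappa)$, so the first generator of the second stage is $\frac{15}{16}\gamma\varepsilon e^2\sin(2\arg w)+o(\varepsilon)$. All other generators are $O(\varepsilon^2)$. This gives (5). ∎

### The bifurcation equation

Let $N$ be a large integer and $|N\varepsilon-1|\le c_0$, with $c_0$ small and fixed. Substitute $\hat X=S_{\psi/N}\Xi$. Then
$$\Xi'=V(\psi,\Xi)=V_F(\Xi)+O(\gamma\varepsilon^{10}),$$
where $V_F$ is the Hamiltonian vector field of
$$F=K_0(q)-q/N+\gamma\varepsilon^2Z.$$
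We call the system with $R=0$ the *model*. Write $\langle\cdot\rangle$ for the mean over $[0,2\pi N]$. The next lemma is a form of the Cesari–Hale method [17].

**Lemma 2.** *For each $\xi$ there is a unique $2\pi N$-periodic function $\Xi_\xi$ with mean $\xi$ such that $\Xi_\xi'=V(\psi,\Xi_\xi)-B(\xi)$ for a constant $B(\xi)$. It has the following properties.*

1. *$\Xi_\xi=\xi+O(\gamma\varepsilon^9)$ and $B=V_F+O(\gamma\varepsilon^{10})$.*
2. *$B(S_{2\pi/N}\xi)=S_{2\pi/N}B(\xi)$ and $B(\bar\xi)=-\overline{B(\xi)}$.*
3. *A zero $\xi\ne0$ of $B$ gives an orbit of least period $2\pi N$ in $\psi$.*
4. *If $\mathcal M$ is the monodromy matrix at a zero, then $\det(\mathcal M-1)$ is a positive multiple of $\det DB(\xi)$.*

*Proof.* By (4), $N\|V\|_{C^1}$ is small. The map sending $\Xi$ to $\xi$ plus the zero-mean primitive of $V-\langle V\rangle$ is therefore a contraction. In the model its fixed point is the constant $\xi$, which gives 1.

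Periodicity, reversibility and uniqueness give
$$\Xi_{S_{2\pi/N}\xi}(\psi)=S_{2\pi/N}\Xi_\xi(\psi+2\pi),\qquad \Xi_{\bar\xi}(\psi)=\overline{\Xi_\xi(-\psi)},\tag{6}$$
and hence 2. If $\hat X$ has period $2\pi j$, taking means gives $S_{2\pi j/N}\xi=\xi$. This proves 3.

The periodic matrix $\Phi=\partial_\xi\Xi_\xi$ satisfies $\Phi'=DV\,\Phi-DB$. Let $\mathcal M(\psi_1,\psi_0)$ be the propagator of $DV$. Variation of constants gives
$$(\mathcal M-1)\Phi(0)=2\pi N\,\langle\mathcal M(2\pi N,\cdot)\rangle\,DB .$$
Both $\Phi(0)$ and the mean propagator are close to the identity, which proves 4. ∎

By property 2, $B(0)=0$. By (6), the corresponding orbit has period $2\pi$ in $\psi$. It is the retrograde BHH orbit, made of two nearly circular motions.

For the other zeros we use two systems of polar coordinates:
$$\xi=(re^{i\varphi},\ \eta re^{-i\varphi})\quad\text{(inner type)},\qquad \xi=(\eta re^{i\varphi},\ re^{-i\varphi})\quad\text{(outer type)}.$$
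Put $I=r^2$, and write the vector field $B$ as $I'=If$, $\varphi'=g$, $\eta'=b$. Since $B(0)=0$, the functions $f,g,b$ are analytic at $r=0$. Lemmas 1 and 2 give
$$f=\gamma\varepsilon^2O(\alpha+\varepsilon),\quad g=\tfrac1N-K_0'(q)+O(\varepsilon^2),\quad b=\gamma\varepsilon^2\big[iD\eta+O(\alpha+\varepsilon)\big],\tag{7}$$
where
$$D=\big(\partial_{|w|^2}+\partial_{|\zeta|^2}\big)Z_0=\frac{6G-3\kappa(5-3G^2)/(1-\kappa G)}{8(1+\kappa s)^3(1-\kappa G)^3}.$$
We take $|\eta|$ below a small constant and consider two ranges, with $c>0$ denoting constants.

* **Range A:** inner type with $I\le I_1<1$, or outer type with $I\le I_2$, for fixed $I_1,I_2$. Here $D\le-c$.
* **Range B:** fixed masses and inner type, with $|I-1|\le N^{-1/2}$. Here $D\le-c\kappa$, because $\kappa\asymp N^{-1/3}$.

**Lemma 3.** *For large $N$ the following hold in both ranges.*

1. *The equation $b/\gamma=0$ has a unique solution $\eta(r,\varphi,\varepsilon)$. It is $O(\varepsilon^{2/3})$ in range A and $O(\varepsilon^{1/3})$ in range B. After its substitution, $f$ is odd and $g$ is even in $\varphi$, and both have period $2\pi/N$.*
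2. *The equation $g=0$ then has a unique solution $\varepsilon(r,\varphi)$, and $N\varepsilon\to1$.*
3. *For $\varphi=0$ and $\varphi=\pi/N$, these solutions give symmetric periodic orbits.*
4. *In the model, the solutions $\eta^0(r),\varepsilon^0(r)$ are independent of $\varphi$ and give zeros of $V_F$. Moreover, $\varepsilon-\varepsilon^0=O(\varepsilon^8)$ and $\eta-\eta^0=O(\varepsilon^7)$.*

*Proof.* Dividing $b$ by $\gamma\varepsilon^2D$ gives $i\eta+O((\alpha+\varepsilon)/|D|)$, which has a unique zero by contraction. Lemma 2(2) and uniqueness show that $\eta$ has period $2\pi/N$ in $\varphi$ and that $\eta(r,-\varphi,\varepsilon)=\overline{\eta(r,\varphi,\varepsilon)}$. The parities of $f$ and $g$ follow.

On the complex disc $|N\varepsilon-1|\le c_0$ we have $g=1/N-\varepsilon+o(\varepsilon)$. Rouché's theorem gives 2, and $\partial_\varepsilon g=-1+o(1)$ at the root.

An odd function of period $2\pi/N$ vanishes at $0$ and $\pi/N$. For these values, (6) shows that $X(0)$, respectively $X(\pi)$, is real. The orbit thus meets the fixed set of the reversal, which is the symmetric configuration.

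In the model, $f$ is odd and independent of $\varphi$, so it vanishes. The remainder changes $b/\gamma\varepsilon^2$ by $O(\varepsilon^8)$, hence $\eta$ by $O(\varepsilon^7)$ and $g$ by $O(\varepsilon^8)$. This gives 4. ∎

From now on, $\eta$ is eliminated from $f$ and $g$.

**Lemma 4.** *Fix the masses and work in range A with $N$ large. Then $\partial_Ig=\mp3\varepsilon\kappa(1+o(1))$ uniformly for $I>0$, with the upper sign for the inner type. At a zero of $B$ with $I>0$, put*
$$Q=\partial_If\,\partial_\varphi g-\partial_\varphi f\,\partial_Ig .$$
*The orbit is spectrally stable if $Q\ge0$, and elliptic if $Q>0$.*

*Proof.* In the model all functions are analytic in $I$, and $q=\mp I(1-|\eta|^2)$. The formula for $\partial_Ig$ follows there from (4) and (7). The true $g$ differs from the model by an analytic function of $r$ of size $O(\varepsilon^8)$. This difference has no linear term, since Lemma 2(2) excludes quadratic terms in $B$. Its $I$-derivative is therefore $O(\varepsilon^8)$ too.

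Consider the model zero with the same $r$ and $\varphi$. By (7), its linearisation has a zero eigenvalue from $\varphi$, an eigenvalue $o(\varepsilon^2)$, and two eigenvalues $\pm i\gamma\varepsilon^2(D+o(1))$. Since it is Hamiltonian, the eigenvalues are exactly $0,0,\pm i\beta$, with $\beta\asymp\varepsilon^2$ real. By Lemmas 2(1) and 3(4), $\mathcal M$ differs from the model monodromy by $O(\varepsilon^7)$.

As $\mathcal M$ is symplectic, the sums $\upsilon=\lambda+\lambda^{-1}$ of its eigenvalue pairs are the roots of a real quadratic. The model roots are $2$ and $2\cos(2\pi N\beta)$, and their distance is $\asymp\varepsilon^2$. The true roots are therefore real and distinct, with
$$\upsilon_1=2+O(\varepsilon^5),\qquad 2-\upsilon_2\asymp\varepsilon^2,\qquad \upsilon_2<2 .$$
Now $\det(\mathcal M-1)=(2-\upsilon_1)(2-\upsilon_2)$. Also $\det DB=I\det(\partial_\eta b)\,Q$, where the real determinant $\det(\partial_\eta b)$ is positive by (7). By Lemma 2(4), $2-\upsilon_1$ has the sign of $Q$. ∎

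## III. Results

In the three theorems, orbits are scaled to $E=-1/2$. Define
$$L_k=(\ell\ell'^2k)^{1/3}-\ell,\qquad \Delta=\Gamma_{\rm in}-\Gamma_{\rm out},$$
where the deficits are those of the osculating ellipses at any instant.

**Theorem 1.** *For any positive masses and any integer $k\ge2$, there are infinitely many one-parameter families of symmetric, collision-free satellites whose word over the least period is $a^k$. Their angular momenta are unbounded.*

**Theorem 2.** *(a) Fix any positive masses and a compact interval $\mathcal D\subset(-\infty,0)\cup(0,\ell)$. For every sufficiently large $k$ and every $L\in L_k+\mathcal D$, there is a spectrally stable satellite with word $a^k$ and angular momentum $L$. It satisfies $\Delta=L-L_k+O(1/L)$.*

*(b) For all mass ratios outside a set of Lebesgue measure zero, and every sufficiently large $k$, a one-parameter family of symmetric elliptic satellites with word $a^k$ branches from the BHH family.*

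Counting the admissible $k$ in (a), every level with large $L$ carries at least $(3|\mathcal D|+o(1))L^2/\ell\ell'^2$ spectrally stable satellites with distinct exponents. The length $|\mathcal D|$ can be taken arbitrarily large.

**Theorem 3.** *Fix any positive masses. As $L\to\infty$, the satellites of Theorem 2 satisfy*
$$L=\ell'\sqrt{\frac{3}{2\tau}}-\frac43\ell+\Delta+O(1/L),\qquad \tau=\frac{T}{2\pi\ell k}-1.\tag{8}$$
*The retrograde BHH orbits satisfy (8) with $k=1$ and $\Delta=0$.*

At equal $T/k$, a satellite is thus displaced in $L$ from the BHH curve by $\Delta+O(1/L)$. By Theorem 2(a), every number in $(-\infty,\ell)$ is a limit of such displacements. No common curve $L(T/k)$ exists for any choice of masses, including equal ones.

### Proof of Theorem 1

We use orbits on which the tide of body 1 repeatedly reverses the binary, so that most turns cancel. Such reversals are also studied in [18]. The task is to control the cancellation exactly.

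Work in range B. Along an orbit of Lemma 3(3), the quantity $z$ in (3) turns counterclockwise, since $(\arg w)'=O(\varepsilon)$. Call an instant with $z<0$ a *pericentre*. A collision is a pericentre with $G=0$. The factor $1+z$ makes one turn about the origin for each pericentre with $G>0$. If there are $n_+$ such pericentres in a period and no collisions, (3) shows that the exponent is
$$N-2n_+ .\tag{9}$$

Take $N=k+4m$ with $m$ large, and put $r^2=1+\gamma\omega/N$ with $\omega\in[-1,1]$. At $\varepsilon=\varepsilon^0(r)$, consider the model torus
$$X(\psi,\theta)=\Psi_\psi\big(re^{i\theta},\ \eta^0re^{-i\theta}\big).$$
Its orbits are the lines $\theta=\varphi-\psi/N$. On this torus $s=o(1)$, so $J=1+o(\varepsilon)$ by (2). Equation (5) then gives, in $C^1$,
$$G=\frac\gamma N\Big[\omega-\frac{15}8\cos2\theta+o(1)\Big].\tag{10}$$

The pericentres form a curve $\psi=\pi-\theta+d(\theta)$ modulo $2\pi$, where $d$ is periodic and $O(\varepsilon)$ in $C^1$. By reversibility, $d$ is odd and $G$ is even along this curve. Use on it the coordinate
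$$\Theta=\frac{(N-1)\theta+d(\theta)}{2\pi}\in\mathbb R/(N-1)\mathbb Z .$$
The model orbit with phase $\varphi$ meets the curve at the points $\Theta\in(N\varphi-\pi)/2\pi+\mathbb Z$. These form the lattice $\mathbb Z+\frac12$ for $\varphi=0$, and the lattice $\mathbb Z$ for $\varphi=\pi/N$.

By (10), $G$ is positive on exactly two intervals, $(\Theta_-,\Theta_+)$ and $(-\Theta_+,-\Theta_-)$. Their endpoints are simple zeros depending continuously on $\omega$, and
$$\frac{\Theta_+-\Theta_-}{N}=\frac14+\frac1{2\pi}\arcsin\frac{8\omega}{15}+o(1).$$
Since $m/N\to1/4$, we can choose $\omega$ so that $\Theta_+-\Theta_-=m$ exactly.

One of the two lattices lies at distance at least $1/4$ from $\Theta_-$. As $m$ is an integer and both lattices are symmetric, it lies at distance at least $1/4$ from all four endpoints. Each interval then contains exactly $m$ of its points, and (10) gives $|G|\ge c\varepsilon^2$ at every lattice point.

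The true symmetric orbit with this phase is $O(\varepsilon^7)$-close to the model orbit. Both cross the pericentre curve with speed $1+O(\varepsilon)$, so the signs of $G$ at their pericentres agree. The true orbit is therefore collision-free and has $n_+=2m$. By (9) its exponent is $N-4m=k$, and by Lemma 2(3) its period is least.

These properties persist when $r$ varies slightly, which gives a family. Letting $m\to\infty$ gives infinitely many families, with $L\to\infty$. ∎

### Proof of Theorem 2(a)

Take $N=k$ and work in range A. There $|z|<1$, so every orbit is collision-free and has exponent $k$.

By (4), the resonance $K_0'(q)=1/k$ means $n_{\rm in}=(k-1)n_{\rm out}$. At $E=-1/2$ and bounded $q$, this gives
$$\Lambda_{\rm in}=\ell+O(k^{-2/3}),\qquad \Lambda_{\rm out}=(\ell\ell'^2k)^{1/3}+O(k^{-1/3}).$$
Since $L=\Lambda_{\rm out}-\Lambda_{\rm in}+\Delta$ and $\Delta=-\ell q+O(k^{-2/3})$, we obtain $L=L_k-\ell q+O(k^{-1/3})$.

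Each $L\in L_k+\mathcal D$ therefore has a resonant value $q_*=-(L-L_k)/\ell+O(k^{-1/3})$. Use the inner type if $q_*<0$ and the outer type if $q_*>0$. The hypothesis on $\mathcal D$ keeps $|q_*|$ away from zero and inside range A, for suitable $I_1,I_2$.

Keep $\varepsilon$ fixed at the value given by $L$. By (7) and Lemma 4, the equation $g=0$ has a periodic solution $I(\varphi)=|q_*|+O(\varepsilon^{2/3})$. The periodic function $\hat f(\varphi)=f(I(\varphi),\varphi)$ vanishes at $\varphi=0$. Hence it has a zero with $\hat f'\ge0$ and a zero with $\hat f'\le0$.

Implicit differentiation gives $Q=-\hat f'\,\partial_Ig$, and $\partial_Ig$ has constant sign. One of these zeros thus has $Q\ge0$, and Lemma 4 applies. Along the orbit $q=q_*+O(\varepsilon^{2/3})$, which gives the value of $\Delta$. ∎

### Proof of Theorem 2(b)

The local picture is Meyer's generic subharmonic bifurcation [19]. We must show that its resonant coefficient does not vanish identically in the masses.

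Take $N=k$, the inner type, and $r$ small. A monomial of degree $n$ in $B$ contributes to $f,g,b$ terms $r^{n-1}e^{ij\varphi}$ with $|j|\le n+1$. By Lemma 2(2), $k$ divides $j$. Dependence on $\varphi$ therefore first appears at order $r^{k-2}$, through $e^{\pm ik\varphi}$. This remains true after $\eta$ and $\varepsilon$ are eliminated. Since $f$ is odd in $\varphi$ and divisible by $\gamma$,
$$f=\gamma\big[c_k\,r^{k-2}\sin k\varphi+O(r^{k-1})\big].\tag{11}$$
The same leading term results whether we substitute $\varepsilon(r,\varphi)$ or its value at $r=0$.

On the branches $\varphi=0$ and $\varphi=\pi/k$ we have $\partial_If=0$, so $Q=-\partial_\varphi f\,\partial_Ig$. If $c_k\ne0$, then for small $r>0$ the values of $Q$ on the two branches are nonzero and of opposite sign. One branch is elliptic by Lemma 4.

For $k\ge k_0(\varrho_0)$, the coefficient $c_k$ is continuous in $(\sigma,\gamma,\varrho)\in[0,1]^2\times[0,\varrho_0]$. It is analytic on the set of physical masses
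$$\Omega=\{(\sigma,\gamma)\in(0,1)^2:\ \varrho(\sigma,\gamma)<\varrho_0\}.$$
This set is connected, because $\varrho$ decreases with $\gamma$ and tends to zero uniformly as $\gamma\to1$. Along $\sigma=\gamma^2\to0$ we have $(\sigma,\gamma,\varrho)\to(0,0,0)$.

It suffices to prove that $c_k\neq0$ at this limit point. The zero set of $c_k$ in $\Omega$ then has measure zero, and we take the union over all integers $\varrho_0$ and $k\ge k_0(\varrho_0)$.

*Reduction to an average.* At $\sigma=\varrho=0$ we have $Y=1$ and $\sigma_n=1$, and the Hamiltonian depends on $\zeta$ only through $|\zeta|^2$. Thus $\eta=0$, and we are in the circular restricted problem, whose resonant coefficients were studied by Viswanath [20].

At $\gamma=0$ the function $\Xi_\xi$ is constant, and its first-order correction has mean zero. The first-order term of $B$ is therefore the Hamiltonian vector field of the averaged first-order Hamiltonian. On a resonant orbit, the change $\Psi$ adds only a total derivative to that Hamiltonian, which leaves its average unchanged. Also, $\delta K\,d\psi=U\,dt$ to first order, by (2).

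Consequently $f/\gamma$ at $\gamma=0$ equals $-r^{-2}\partial_\varphi\bar U$ times a positive factor that tends to a nonzero limit as $r\to0$. Here $\bar U$ is the time average of $U/\gamma$ along a resonant Kepler orbit. If $c_k$ vanished, $\bar U$ would vary by $O(r^{k+1})$ over the resonant orbits with a given $r$. We show that its variation is at least of order $r^k$.

*The resonant harmonic.* These orbits are
$$x=e^{i(\varpi-\varepsilon t)}\,\overline{\mathsf z(\mathfrak m)},\qquad \mathfrak m=\mathfrak m_0+(k-1)\varepsilon t .$$
Here $\mathsf z(\mathfrak m)$ is the standard Kepler ellipse with semi-major axis $a_*$ and eccentricity $e\asymp r$, and $\varpi,\mathfrak m_0$ are arbitrary. The average $\bar U$ depends only on $(k-1)\varpi+\mathfrak m_0$. Its first Fourier coefficient in this angle is
$$-\varepsilon^2\sum_{n}\alpha^{n-2}p_n\mathcal X_n,\qquad
\mathcal X_n=\frac1{2\pi}\int_0^{2\pi}\mathsf z^{(n+k-1)/2}\,\bar{\mathsf z}^{(n-k+1)/2}\,e^{i\mathfrak m}\,d\mathfrak m .$$
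The sum runs over $n=k-1,k+1,\dots$, and $p_n>0$ is the coefficient of $e^{i(k-1)\phi}$ in $P_n(\cos\phi)$.

Let $\mathcal E$ be the eccentric anomaly, $\chi=e^{i\mathcal E}$ and $\delta=e/(1+\sqrt{1-e^2})$. Then
$$\mathsf z=\frac{a_*\chi(1-\delta/\chi)^2}{1+\delta^2},\qquad e^{i\mathfrak m}=\chi\, e^{\frac e2(1/\chi-\chi)},\qquad \frac{d\mathfrak m}{d\mathcal E}=\frac{(1-\delta\chi)(1-\delta/\chi)}{1+\delta^2}.$$
The integral picks out the constant term in $\chi$. Its lowest-order part is $a_*^n\delta^k$ times the coefficient of $\mathsf t^k$ in $(1-\mathsf t)^{n+k}e^{\mathsf t}$, so
$$\mathcal X_n=a_*^n(-\delta)^k\sum_{j=0}^k\frac{(-1)^j}{j!}\binom{n+k}{k-j}+O(\delta^{k+1}).$$
Since $n+k\ge2k-1$, the absolute values of the terms are non-increasing in $j$, and strictly decreasing from $j=1$ on. The alternating sum is therefore positive for every $n$.

The series in $n$ converges uniformly for complex $\delta$ near zero, because $\alpha$ is small. All its leading terms have the same sign, so the Fourier coefficient has exact order $r^k$. Hence $c_k\ne0$ at the limit point. ∎

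### Proof of Theorem 3

The orbits lie in range A, so both eccentricities stay bounded away from 1. We have $\varepsilon\asymp L^{-3}$ and $U=O(L^{-6})$. Along an orbit $s$ varies by $O(\varepsilon)$, so the Kepler energies and mean motions vary by $O(L^{-6})$.

In Poincaré variables, the outer and inner mean longitudes have rates $n_{\rm out}+O(L^{-6})$ and $-n_{\rm in}+O(L^{-6})$. Their difference advances by $2\pi k$ in one period, as does $-\arg(x/y)$. Thus
$$1=\frac{\ell^2}{\Lambda_{\rm in}^2}+\frac{\ell'^2}{\Lambda_{\rm out}^2}+O(L^{-6}),\qquad
\frac{2\pi k}{T}=\frac{\ell^2}{\Lambda_{\rm in}^3}+\frac{\ell'^2}{\Lambda_{\rm out}^3}+O(L^{-6}).$$
Eliminating $\Lambda_{\rm in}$ gives
$$\tau=\frac{3\ell'^2}{2\Lambda_{\rm out}^2}\Big[1-\frac{2\ell}{3\Lambda_{\rm out}}+O(L^{-2})\Big],$$
and so
$$\Lambda_{\rm out}=\ell'\sqrt{\frac3{2\tau}}-\frac\ell3+O(1/L).$$
Insert this and $\Lambda_{\rm in}=\ell+O(L^{-2})$ into the exact identity $L=\Lambda_{\rm out}-\Lambda_{\rm in}+\Delta$ to obtain (8). For the BHH orbit, $\xi=0$ and $X=O(\varepsilon)$, so $\Delta$ is absorbed in the error term. ∎

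## IV. Conclusion

BHH satellites exist for all positive masses, with infinitely many families for each exponent $k\ge2$. This answers the existence question of [11] and covers every mass ratio and exponent considered in [12]. For large $k$ there are spectrally stable satellites for all masses, and elliptic ones for almost all masses.

Equation (8) identifies the discrepancy between these stable satellites and the BHH curve at large $L$. An eccentric binary raises $L$ at given $T/k$, and an eccentric outer orbit lowers it. Unequal masses are not needed for either effect.

The proofs concern the planar problem at large angular momentum, and they do not certify the individual orbits computed in [12]. The threshold for $k$ in Theorem 2 is not explicit, and part (b) does not decide whether a specified mass triple is exceptional. The orbits of Theorem 1 pass close to binary collision, and we make no claim about their stability. We leave open whether stable satellites exist for every small $k$ and all masses.
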